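\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\St}{\mathfrak{St}}
\newcommand{\What}{\widehat{W}}
\newcommand{\stilde}{\tilde{s}}
\newcommand{\htilde}{\tilde{h}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Simply laced Kac--Moody groups over rings]
{A short proof of the presentation of simply laced Kac--Moody groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Carbone found a presentation, read off from the Dynkin
diagram, for Tits' Steinberg and Kac--Moody groups of simply laced
hyperbolic type over any commutative ring.  We give a short proof that
starts from the definition of these groups.  It rests on two
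elementary arguments, one about the height of a root and one about the
length of a Weyl group element.  It needs no hyperbolic geometry,
machine computation or theory of reflection centralizers, and it
applies to every connected simply laced diagram with more than one
node.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-introduction}

\noindent
To a generalized Cartan matrix $A$ and a commutative ring $R$, Tits
\cite{Tits} attached a Steinberg group $\St_A(R)$ and a Kac--Moody
group $\G_A(R)$, the latter taken here in its simply connected form.
The definition uses a family of generators for every real root and a
family of relations for every prenilpotent pair of real roots.
Outside finite type there are infinitely many of each.

Allcock and Carbone \cite[Thm.~1]{AC} showed that for simply laced
hyperbolic diagrams, such as $E_{10}$, all of this can be replaced by
twelve kinds of relations, each involving at most two nodes.  Their
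Curtis--Tits property and their finite presentation of
$\G_{E_{10}}(\Z)$ are consequences.  Our purpose is to give a simpler
proof of their theorem.  A diagram is {\it simply laced\/} if distinct
nodes $i,j$ are either unjoined ($A_{ij}=0$) or joined ($A_{ij}=-1$).
Hyperbolic diagrams are connected and have more than one node, so the
following statement includes theirs.

\begin{table}[ht]
\[
\begin{array}{llr@{\;=\;}l}
\text{every }i
&\text{(R1)}& X_i(t)X_i(u) & X_i(t+u)\\
&\text{(R2)}& [S_i^2,X_i(t)] & 1\\
&\text{(R3)}& S_i & X_i(1)S_iX_i(1)S_i^{-1}X_i(1)\\[6pt]
i\neq j\text{ unjoined}
&\text{(R4)}& S_iS_j & S_jS_i\\
&\text{(R5)}& [S_i,X_j(t)] & 1\\
&\text{(R6)}& [X_i(t),X_j(u)] & 1\\[6pt]
i\neq j\text{ joined}
&\text{(R7)}& S_iS_jS_i & S_jS_iS_j\\
&\text{(R8)}& S_i^2S_jS_i^{-2} & S_j^{-1}\\
&\text{(R9)}& X_i(t)S_jS_i & S_jS_iX_j(t)\\
&\text{(R10)}& S_i^2X_j(t)S_i^{-2} & X_j(t)^{-1}\\
&\text{(R11)}& [X_i(t),S_iX_j(u)S_i^{-1}] & 1\\
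&\text{(R12)}& [X_i(t),X_j(u)] & S_iX_j(tu)S_i^{-1}
\end{array}
\]
\caption{The Allcock--Carbone relations.  Here $t,u$ run over $R$, and
$[g,h]$ means $ghg^{-1}h^{-1}$.}
\label{tab-relations}
\end{table}

\begin{theorem}[Presentation of $\St_A$ and $\G_A$]
\label{thm-main}
Let $A$ be a connected simply laced Dynkin diagram with at least two
nodes, and let $R$ be any commutative ring.  Then $\St_A(R)$ is
presented by generators $S_i$ and $X_i(t)$, for nodes $i$ and
$t\in R$, and the relations of table~\ref{tab-relations}.

For a unit $r$ of $R$, put
\[
\stilde_i(r)=X_i(r)S_iX_i(1/r)S_i^{-1}X_i(r),
\qquad
\htilde_i(r)=\stilde_i(r)\stilde_i(-1).
\]
Choose any one node $i$.  Then adjoining the relations
$\htilde_i(r)\htilde_i(r')=\htilde_i(rr')$, for all units $r,r'$,
gives a presentation of $\G_A(R)$.
\end{theorem}

The earlier proofs have two halves.  The first identifies the group
presented by table~\ref{tab-relations} with an intermediate
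``pre-Steinberg group''.  This is Theorem~1.2 of Allcock's paper
\cite{Allcock}, which treats arbitrary diagrams.  Its proof occupies
\S\S7--9 there, and depends on a description of root stabilizers
derived from Brink's theorem on reflection centralizers \cite{Brink}.
The second half shows that Tits' remaining relations hold in the
pre-Steinberg group.  In \cite{AC} this is done by distance estimates
in hyperbolic space, together with a computer check for each of the 18
diagrams and a separate argument at the cusps.  The published version
of \cite{Allcock} has another proof of the second half, in
\S\S10--11, which uses the adjoint representation and covers all the
diagrams in theorem~\ref{thm-main}.  So the generality of
theorem~\ref{thm-main} is already known, and our contribution is the
proof.  Curtis--Tits presentations of $\G_A(R)$ have also been
obtained by methods from the theory of twin buildings, over fields by
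Abramenko and M\"uhlherr \cite{AM} and over valuation rings by Marquis
and M\"uhlherr \cite{MM}.

\medskip
We prove both halves, assuming only the basic facts about Weyl groups
and Kac--Moody algebras recalled below.  The main point is
lemma~\ref{lem-pairs}.  Given two roots, make the first simple and the
second positive of least height.  Then either the second is simple
too, or the first visibly splits as a sum of two roots whose inner
products with the second are closer to zero.  This one observation
reduces the relations to rank two, and it replaces all of the geometry
in \cite{AC}.  We have not seen it used for this purpose before.

The other ideas are borrowed.  Splitting a root in order to induct on
an inner product is the strategy of \cite{AC}, where
lemma~\ref{lem-prenilpotent} also appears for hyperbolic diagrams.
The group $\What$ below, and its use to transport the $X_i(t)$ to the
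other roots, come from \cite{Allcock}.  In place of Brink's theorem we
use a classical rank two induction on length; compare Deodhar
\cite{Deodhar}, its use for quantum groups in
\cite[Prop.~8.20]{Jantzen}, and \cite[Lemma~4.1]{MM}.  The conjugation
formula in lemma~\ref{lem-relations-hold} is known from
\cite{Steinberg} in finite type and from \cite[p.~550]{Tits} for our
diagrams.  We include its short proof.

\section{The presentation of the Steinberg group}
\label{sec-proof}

\noindent
Let $A$ and $R$ be as in theorem~\ref{thm-main}, and let $G$ be the
group defined by table~\ref{tab-relations}.  After describing pairs of
roots and recalling the definition of $\St_A(R)$, we will construct a
map $G\to\St_A(R)$ (lemma~\ref{lem-relations-hold}) and then its
inverse (lemma~\ref{lem-root-groups} and
theorem~\ref{thm-Chevalley}).

The root lattice $\Lambda$ has the simple roots $\alpha_i$ as a basis,
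and inner product $\alpha_i\cdot\alpha_j=A_{ij}$.  The Weyl group $W$
is generated by the reflections $s_i$ in the $\alpha_i$.  By a
{\it root\/} we always mean a real root, that is, a $W$-image of a
simple root.  Each root $\alpha$ has norm $\alpha\cdot\alpha=2$, and
its reflection $s_\alpha\colon x\mapsto x-(x\cdot\alpha)\alpha$ lies
in~$W$.  The {\it height\/} of an element of $\Lambda$ is the sum of
its coordinates.  We use the following standard facts
\cite[Ch.~3]{Kac}.
\begin{itemize}
\item
$W$ has the Coxeter presentation: the $s_i$ are involutions, subject
only to the relations of the forms (R4) and (R7).
\item
Every root is positive or negative, and $s_i$ changes the sign of
$\pm\alpha_i$ only.  So an element of $W$ changes the sign of only
finitely many roots.
\item
The length of $ws_i$ is less than that of $w$ exactly when
$w\alpha_i<0$.
\end{itemize}

\begin{lemma}
\label{lem-pairs}
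Let $\alpha,\beta$ be roots and put $k=\alpha\cdot\beta$.
\begin{enumerate}
\item[(i)]
If $k=0$ or $-1$, then $(\alpha,\beta)$ is $W$-equivalent to a pair of
simple roots.
\item[(ii)]
If $|k|\geq2$, then $\alpha$ is a sum of two roots whose inner
products with $\beta$ lie strictly between $0$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii) we may negate $\beta$, so assume $k\leq0$ throughout.  Say
that the pair {\it splits\/} if $\alpha$ is a sum of two roots, each
having negative inner product with $\beta$.  We will show that the
pair either splits or is $W$-equivalent to a pair of simple roots.
This suffices, because the first alternative forces $k\leq-2$ and the
second forces $k\geq-1$.

Both alternatives are invariant under the group $\pm W$, since
$s_is_j$ or $s_is_js_i$ carries $(-\alpha_i,-\alpha_j)$ to a pair of
simple roots.  So we may take $\alpha=\alpha_i$.  If $\beta=-\alpha_i$
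then
\begin{equation}
\label{eq-split}
\alpha_i=(\alpha_i+\alpha_j)+(-\alpha_j)
\end{equation}
is a splitting, for any $j$ joined to~$i$.  Otherwise $-s_i$ fixes
$\alpha_i$ and changes the sign of $\beta$.  So the orbit under
$\pm W$ contains pairs whose first root is simple and whose second
root is positive.  Among all of these, choose $(\alpha_i,\beta)$ with
$\beta$ of least height.

Since $\beta>0$ and $\beta\cdot\beta>0$, there is a node $j$ with
$m:=\beta\cdot\alpha_j>0$, and $j\neq i$ because $k\leq0$.  If
$\beta=\alpha_j$ we are done.  If not, $s_j\beta=\beta-m\alpha_j$ is
positive and lower than $\beta$.  By minimality $s_j$ cannot fix
$\alpha_i$, so $i$ and $j$ are joined.  Now apply $s_is_j$ to the pair:
\[
s_is_j\alpha_i=\alpha_j,
\qquad
s_is_j\beta=\beta-m\alpha_j-(k+m)\alpha_i.
\]
The second root is positive, for otherwise $s_j\beta=\alpha_i$, giving
$\beta=\alpha_i+\alpha_j$ and $k=1$.  So minimality forces $k+m<0$.
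The two summands in \eqref{eq-split} have inner products $k+m$ and
$-m$ with $\beta$, so the pair splits.
\end{proof}

The signs in Tits' relations come from the Kac--Moody algebra $\g$.
We write $e_i,f_i,h_i$ for its generators, with Tits' convention
$[f_i,e_i]=h_i$.  It is graded by $\Lambda$, and $\g_\gamma=0$ whenever
$\gamma$ has norm greater than~$2$ \cite[Prop.~5.2]{Kac}.  The
automorphism
\[
s_i^*=\exp(\ad e_i)\exp(\ad f_i)\exp(\ad e_i)
\]
exchanges $e_i$ with $f_i$ and sends $\g_\gamma$ to $\g_{s_i\gamma}$.
Let $E$ be the set of images of the vectors $\pm e_i$ under the group
generated by the $s_i^*$.  For each root $\gamma$, the set
$E_\gamma=E\cap\g_\gamma$ is a pair of opposite vectors
\cite[\S3.3]{Tits}.

Suppose $a\in E_\gamma$.  If $\gamma\cdot\alpha_i=0$, then the norm
bound shows that $e_i$ and $f_i$ commute with $a$, so $s_i^*a=a$.  If
$\gamma\cdot\alpha_i=-1$, put $b=[e_i,a]$.  The norm bound gives
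$[f_i,a]=[e_i,b]=0$, and then $[f_i,b]=[h_i,a]=-a$.  So the three
factors of $s_i^*$ act in turn on the coordinates of $ta+ub$ by
\begin{equation}
\label{eq-shears}
(t,u)\mapsto(t,t+u)\mapsto(-u,t+u)\mapsto(-u,t).
\end{equation}
That is, $s_i^*a=b=[e_i,a]$ and $s_i^*b=-a=[f_i,b]$.  Since $s_i^*$ is
invertible, every element of $E$ whose root has inner product $1$ with
$\alpha_i$ occurs as such a~$b$.

There are two consequences.  First, if $\alpha\cdot\beta=-1$ then
$[E_\alpha,E_\beta]=E_{\alpha+\beta}$, as one sees by making $\alpha$
simple.  In particular this applies whenever the sum of two roots is a
root, since their inner product must then be $-1$.  Second, for joined
$i,j$ we have $s_i^*e_j=[e_i,e_j]=-s_j^*e_i$, and likewise for the
$f$'s.  Hence the following identities hold, and remain true with $f$
in place of $e$:
\begin{equation}
\label{eq-action}
\begin{aligned}
(s_i^*)^2e_i&=e_i&&\text{for every $i$,}\\
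s_i^*e_j&=e_j&&\text{for $i\neq j$ unjoined,}\\
(s_i^*)^2e_j=-e_j,\quad s_j^*s_i^*e_j&=e_i&&\text{for $i\neq j$ joined.}
\end{aligned}
\end{equation}

We can now recall Tits' definition \cite[\S3]{Tits}.  The group
$\St_A(R)$ has generators $x_a(t)$, for $a\in E$ and $t\in R$.  They
satisfy
\[
x_a(t)x_a(u)=x_a(t+u),\qquad x_{-a}(t)=x_a(-t),
\]
and the Chevalley relations of the prenilpotent pairs.  Roots
$\alpha,\beta$ form a {\it prenilpotent pair\/} if $W$ contains an
element making both positive and an element making both negative.  For
$a\in E_\alpha$ and $b\in E_\beta$, the Chevalley relation writes
$[x_a(t),x_b(u)]$ as a product of terms $x_c(Ct^mu^n)$, one for each
root $m\alpha+n\beta$ with $m,n\geq1$.  The integers $C$ are those in
the corresponding formula for the commutator of $\exp(ta)$ and
$\exp(ub)$.

As in \cite{AC}, $\G_A(R)$ means the quotient of $\St_A(R)$ by the
relations $\htilde_i(r)\htilde_i(r')=\htilde_i(rr')$ for {\it all\/}
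nodes $i$ and units $r,r'$, where
$\htilde_i(r)=\stilde_i(r)\stilde_i(-1)$ and
$\stilde_i(r)=x_{e_i}(r)x_{f_i}(1/r)x_{e_i}(r)$.

\begin{lemma}
\label{lem-prenilpotent}
Roots $\alpha,\beta$ form a prenilpotent pair if and only if
$\alpha\cdot\beta\geq-1$.  For $a\in E_\alpha$ and $b\in E_\beta$,
their Chevalley relation is
\begin{equation}
\label{eq-Chevalley}
[x_a(t),x_b(u)]=
\begin{cases}
x_{[a,b]}(tu)&\text{if $\alpha\cdot\beta=-1$,}\\
1&\text{if $\alpha\cdot\beta\geq0$.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $k=\alpha\cdot\beta$.  If $k=-1$, lemma~\ref{lem-pairs} lets us
take the pair to be $(\alpha_i,\alpha_j)$, which $s_is_js_i$ makes
negative.  The case $\alpha=\beta$ is trivial.  If $k\geq0$ and
$\alpha\neq\beta$, make $\alpha$ simple.  After applying $s_\alpha$ if
necessary, the two roots have opposite signs, say $\alpha>0>\beta$.
Then $s_\beta$ makes both positive and $s_\alpha$ makes both negative.

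Now let $k\leq-2$, and suppose both roots are positive.  Any root
$\gamma=m\alpha+n\beta$ with $m,n\geq0$ satisfies
$\gamma\cdot(\alpha+\beta)\leq0$.  It is not orthogonal to both
$\alpha$ and $\beta$, so it has negative inner product with one of
them.  Reflecting in that one gives a higher root of the same form.
So there are infinitely many such roots, and no element of $W$ can
make both $\alpha$ and $\beta$ negative.

Finally, for $k\geq-1$ and $m,n\geq1$, the norm $2(m^2+kmn+n^2)$ of
$m\alpha+n\beta$ exceeds $2$ unless $k=-1$ and $m=n=1$.  So $a$ and $b$
commute if $k\geq0$, and both commute with $[a,b]$ if $k=-1$.  This
gives \eqref{eq-Chevalley}.
\end{proof}

\begin{lemma}
\label{lem-relations-hold}
The elements $\sigma_i=x_{e_i}(1)x_{f_i}(1)x_{e_i}(1)$ of $\St_A(R)$
satisfy
\begin{equation}
\label{eq-conjugation}
\sigma_ix_a(t)\sigma_i^{-1}=x_{s_i^*a}(t)
\qquad(a\in E,\ t\in R).
\end{equation}
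There is a homomorphism $\pi\colon G\to\St_A(R)$ with
$\pi(S_i)=\sigma_i$ and $\pi(X_i(t))=x_{e_i}(t)$.  Also, the $s_i^*$
satisfy {\rm(R4)}, {\rm(R7)} and {\rm(R8)}.
\end{lemma}

\begin{proof}
Let $a\in E_\gamma$.  We prove \eqref{eq-conjugation} by induction on
$|\gamma\cdot\alpha_i|$.  If this is $0$, then $x_a(t)$ commutes with
each factor of $\sigma_i$, and $s_i^*a=a$.  If it is $1$, then our
vector is one of a pair $a,b$ as in \eqref{eq-shears}.  By
\eqref{eq-Chevalley}, $x_a(t)$ commutes with $x_b(u)$, and conjugation
by the three factors of $\sigma_i$ changes the parameters of
$x_a(t)x_b(u)$ exactly as in \eqref{eq-shears}.  If
$|\gamma\cdot\alpha_i|\geq2$, split $\gamma$ by
lemma~\ref{lem-pairs}(ii) and write $a=[a',a'']$ accordingly, with
$a',a''\in E$.  Then $x_a(t)=[x_{a'}(t),x_{a''}(1)]$.  By induction
its conjugate is $[x_{s_i^*a'}(t),x_{s_i^*a''}(1)]=x_{s_i^*a}(t)$.

Now we check the table.  Relation (R1) is part of the definition of
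$\St_A(R)$.  Given \eqref{eq-conjugation}, relations (R2), (R5), (R9)
and (R10) follow from \eqref{eq-action}, and (R3) follows from
$s_i^*e_i=f_i$.  Relations (R6), (R11) and (R12) are cases of
\eqref{eq-Chevalley}, because $s_i^*e_j=[e_i,e_j]$ for joined $i,j$.
Lastly, apply \eqref{eq-action} to the three factors of $\sigma_j$.
It shows that $\sigma_i$ centralizes $\sigma_j$ in the unjoined case,
and that $\sigma_j\sigma_i$ and $\sigma_i^2$ conjugate $\sigma_j$ to
$\sigma_i$ and $\sigma_j^{-1}$ in the joined case.  These statements
are (R4), (R7) and (R8).  The same argument applies to the three
factors of $s_j^*$ in $\Aut\g$.
\end{proof}

To invert $\pi$ we need a root group in $G$ for every root.  Let
$\What$ be the abstract group with generators $S_i$ and relations
(R4), (R7) and (R8).  It maps to $G$, and so acts on $G$ by
conjugation.  It also acts on $\g$ by $S_i\mapsto s_i^*$, and on
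$\Lambda$ by $S_i\mapsto s_i$.  The subgroup $H$ generated by the
$S_i^2$ is normal: $S_jS_i^2S_j^{-1}$ equals $S_j^2S_i^2$ for joined
$i,j$, by (R8), and equals $S_i^2$ otherwise.  The Coxeter
presentation therefore gives $\What/H=W$.  By the length of an element
of $\What$ we mean the length of its image in~$W$.

\begin{lemma}
\label{lem-root-groups}
There are homomorphisms $X_a\colon(R,+)\to G$, for $a\in E$, such that
for all $w\in\What$,
\[
X_{e_i}(t)=X_i(t),\qquad X_{-a}(t)=X_a(-t),\qquad
wX_a(t)w^{-1}=X_{wa}(t).
\]
\end{lemma}

\begin{proof}
Let $\What$ act on the pairs $(a,X)$ consisting of a vector $a\in E$
and a homomorphism $X\colon(R,+)\to G$.  This action commutes with
negation, defined by $-(a,X)=(-a,\,t\mapsto X(-t))$.  Put
$p_i=(e_i,X_i)$.  Comparing \eqref{eq-action} with (R2), (R5), (R9)
and (R10), we see that $H$ preserves each $p_j$ up to sign, and that
\[
S_ip_j=p_j\quad(i\neq j\text{ unjoined}),
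\qquad
S_jS_ip_j=p_i\quad(i\neq j\text{ joined}).
\]

{\it Claim: if $w\in\What$ and $w\alpha_j=\alpha_n$, then
$wp_j=\pm p_n$.}  We induct on the length of $w$.  If this is $0$ then
$w\in H$ and $n=j$, so the claim holds.  Otherwise choose $i$ with
$w\alpha_i<0$; note that $i\neq j$.  If $i,j$ are unjoined, write
$w=w'S_i$.  Then $w'$ is shorter than $w$ and $wp_j=w'p_j$.  If they
are joined, the root $ws_i\alpha_j=\alpha_n+w\alpha_i$ has height at
most $0$ and is therefore negative.  So $w=w'S_jS_i$ with $w'$ shorter
by~$2$, and $wp_j=w'p_i$.  In either case the inductive hypothesis
applies to $w'$, proving the claim.

Every $a\in E$ is the first entry of some pair $\pm wp_j$.  If it is
also the first entry of $\pm vp_n$, then $v^{-1}w\alpha_j=\alpha_n$, so
the two pairs agree up to sign by the claim.  As they have the same
first entry, they are equal.  Define $X_a$ as the second entry of this
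unique pair.  The three required properties are immediate.
\end{proof}

\begin{theorem}
\label{thm-Chevalley}
The elements $X_a(t)$ of $G$ satisfy all the Chevalley relations
\eqref{eq-Chevalley}.
\end{theorem}

\begin{proof}[Proof of theorem~\ref{thm-main}, given
theorem~\ref{thm-Chevalley}]
By lemmas \ref{lem-prenilpotent} and~\ref{lem-root-groups} and
theorem~\ref{thm-Chevalley}, there is a homomorphism
$\psi\colon\St_A(R)\to G$ with $\psi(x_a(t))=X_a(t)$.  The composition
$\psi\pi$ fixes each $X_i(t)$.  It fixes $S_i$ by (R3), because
$X_{f_i}(1)=S_iX_i(1)S_i^{-1}$.  In the other direction, write any
$a\in E$ as $\pm we_i$ with $w\in\What$.  Then
$X_a(t)=wX_i(\pm t)w^{-1}$, which $\pi$ sends to $x_a(t)$ by
\eqref{eq-conjugation}.  So $\pi$ and $\psi$ are inverse isomorphisms.

They identify the elements $\stilde_i(r)$ and $\htilde_i(r)$ of
theorem~\ref{thm-main} with those in the definition of $\G_A(R)$.  For
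joined $i,j$, conjugation by $S_jS_i$ takes $X_j(t)$ to $X_i(t)$ and
$S_j$ to $S_i$, by (R9) and (R7).  Hence it takes $\htilde_j(r)$ to
$\htilde_i(r)$.  Since $A$ is connected, the extra relations at any
one node imply those at every node.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-Chevalley}]
Let $a\in E_\alpha$ and $b\in E_\beta$.  By
lemma~\ref{lem-root-groups}, the validity of their relations is
unaffected by applying an element of $\What$ to both, or by negating
either.  So it depends only on the $W$-orbit of $(\alpha,\beta)$.  We
induct on $k=\alpha\cdot\beta\geq-1$.

If $k=-1$ or $0$, then by lemma~\ref{lem-pairs}(i) we may take
$(a,b)=(e_i,e_j)$.  The relation is then (R12) or (R6), since
$[e_i,e_j]=s_i^*e_j$ in the joined case.  If $k=1$, apply
lemma~\ref{lem-pairs}(i) to $(\alpha,s_\alpha\beta)$, which has inner
product $-1$.  This lets us take $(a,b)=(e_i,s_i^*e_j)$ with $i,j$
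joined, and the relation is (R11).

If $k\geq2$, lemma~\ref{lem-pairs}(ii) gives
$\alpha=\alpha'+\alpha''$, with $\alpha'\cdot\beta$ and
$\alpha''\cdot\beta$ strictly between $0$ and $k$.  Write $a=[a',a'']$
with $a'\in E_{\alpha'}$ and $a''\in E_{\alpha''}$.  The case $k=-1$
gives
\[
X_a(t)=[X_{a'}(t),X_{a''}(1)].
\]
By induction $X_b(u)$ commutes with both $X_{a'}(t)$ and $X_{a''}(1)$,
so it commutes with $X_a(t)$.
\end{proof}

\begin{remark}
Lemmas \ref{lem-pairs} and~\ref{lem-root-groups} use the same two
moves: a reflection that fixes a given simple root, and a product of
two reflections that slides it along an edge of the diagram.  In
lemma~\ref{lem-root-groups} one of these moves always makes progress.
In lemma~\ref{lem-pairs} the descent can stop before reaching a pair
of simple roots, and the inequality that stops it is exactly what
makes \eqref{eq-split} a splitting.  Neither argument refers to the
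signature of $\Lambda$, which is why hyperbolicity plays no role.
\end{remark}

\end{document}
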